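\documentclass{amsart}

\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Constructions of three-dimensional small covers]
{A short proof of the construction theorem for three-dimensional small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nishimura proved that connected sums and surgeries generate all
$3$-dimensional small covers from four of them: $T^3$, $\mathbb{R}P^3$, and
$S^1 \times \mathbb{R}P^2$ with two $(\mathbb{Z}_2)^3$-actions.
We give a short proof of this theorem.
Instead of compressing a small face of the orbit polytope, we fix one face and
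enlarge it until the polytope decomposes or becomes a prism.
No auxiliary operation is needed, and no list of the colorings around a
quadrilateral or a pentagon.
\end{abstract}

\maketitle

\section{Introduction}

Davis and Januszkiewicz \cite{DJ} call a closed $n$-manifold a
{\it small cover} if it carries a locally standard $(\mathbb{Z}_2)^n$-action
whose quotient is a simple convex polytope.
Such a manifold is encoded by a coloring of the facets of the polytope with
vectors of $(\mathbb{Z}_2)^n$, so that equivariant cut-and-paste operations
become moves on colored polytopes.

We consider two such operations in dimension three, the
{\it connected sum} $\sharp$ and the {\it surgery} $\natural$.
The surgery lowers the number of faces by one, and we distinguish it from its
inverse $\natural^{-1}$.
The first generation theorem concerned the {\it linear models},
the small covers whose colorings take only three values \cite{I}.

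\begin{theorem}[Izmestiev]
The operations $\sharp$, $\natural$ and $\natural^{-1}$ generate all
$3$-dimensional linear models from $T^3$.
\end{theorem}

Nishimura \cite{N1} treated orientable small covers with the help of one more
operation, a Dehn surgery $\natural^D$.
L\"{u} and Yu \cite{LY} obtained all $3$-dimensional small covers from
$\mathbb{R}P^3$ and $S^1 \times \mathbb{R}P^2$ with six kinds of operations
(see also \cite[Remark 5.5]{N2}).
Kuroki \cite{K} expressed several of these operations through $\sharp$ and
$\natural$, and asked which generators are needed if only $\sharp$,
$\natural$ and $\natural^{-1}$ are permitted.
A survey of the subject is given in \cite{LWY}.
Nishimura's answer \cite[Theorem 1.4 and Corollary 1.5]{N2} dispenses with
$\natural^{-1}$ as well.

\begin{theorem}[Nishimura]\label{Main}
The operations $\sharp$ and $\natural$ generate all $3$-dimensional small
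covers from the following four: $T^3$, $\mathbb{R}P^3$, and
$S^1 \times \mathbb{R}P^2$ with the two $(\mathbb{Z}_2)^3$-actions of
Example \ref{Ex:prism}.
\end{theorem}

\begin{corollary}[Nishimura]\label{MainCor}
(1) For linear models the generator $T^3$ suffices.\\
(2) For orientable small covers the generators $T^3$ and $\mathbb{R}P^3$
suffice.
\end{corollary}

The purpose of this paper is to give a simpler proof of these results.
The only earlier proof known to us is the one in \cite{N2}.
It takes a face with at most five edges and compresses it, distinguishing
cases by the number of edges and by the colors of the surrounding faces.
It passes through the Dehn surgery and the connected sum along edges, needs a
separate decomposition along a belt of three faces with dependent colors, and
ends with the classification of colored cubes.

All of these steps can be avoided by changing the induction.
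We fix an arbitrary face $F$, and count each face adjacent to $F$ once and
each of the other faces three times.
If a neighbor of $F$ has five or more edges, then the polytope is a connected
sum, or the result of a surgery, of polytopes with a smaller count.
This holds because a basis of $(\mathbb{Z}_2)^3$ does not lie in a plane.
If there is no such neighbor, the polytope is a simplex or a prism, and a large
prism can be cut into two smaller ones.

The idea of making a fixed vertex of a triangulation adjacent to more and more
vertices comes from Wagner's theorem on diagonal flips \cite{W}
(see \cite{BV}).
That a forbidden surgery reveals a connected sum was observed by Izmestiev
\cite{I}, and a form of this is \cite[Lemma 3.6]{N2}.
Our cutting of a prism is an instance of the connected sum along edges of
\cite{LY}, written as $\natural \circ \sharp$ following \cite{K}.
We prove what we need of these facts below.

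In section 2 we pass from small covers to colored triangulations of the sphere
and describe the four generators.
In section 3 we define the operations and show how to undo them along a path.
In section 4 we prove Theorem \ref{Main} and Corollary \ref{MainCor}.

\section{Basics of small covers}

Let $P$ be a simple convex $3$-polytope.
A {\it $(\mathbb{Z}_2)^3$-coloring} $\lambda$ of $P$ gives each facet a vector
of $(\mathbb{Z}_2)^3$, so that the three facets at any vertex receive a basis.
By \cite[Proposition 1.8]{DJ}, the small covers over $P$ correspond to these
colorings: the color of a facet generates the isotropy group of the points
over its interior.
As in \cite{N2}, we identify colored polytopes that differ by a combinatorial
equivalence and an automorphism of $(\mathbb{Z}_2)^3$.

It is convenient to work with the dual of $\partial P$.
A {\it colored sphere} is a simplicial complex $K$ homeomorphic to $S^2$,
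with a map $\lambda$ from its vertices to $(\mathbb{Z}_2)^3$ satisfying the
following condition.

\medskip
$(\star)$ The colors of the vertices of every triangle of $K$ form a basis.
\medskip

\noindent
Here a {\it triangle} always means a $2$-simplex, not merely a cycle of three
edges.
By Steinitz's theorem \cite[Section 13.1]{G}, every simplicial $2$-sphere is
dual to the boundary of a simple convex $3$-polytope.
Thus $3$-dimensional small covers, colored $3$-polytopes and colored spheres
correspond to one another, and a $k$-gonal facet corresponds to a vertex of
degree $k$.
We shall use freely that the link of a vertex of $K$ is a cycle, that an edge
lies in exactly two triangles, and that no proper subcomplex of $K$ is a
$2$-sphere.

The dual of the $n$-sided prism $P^3(n)$ is the {\it bipyramid} $B_n$.
It is the join of an $n$-cycle, the {\it equator}, with two vertices, the
{\it poles}.
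We write $\alpha, \beta, \gamma$ for a basis of $(\mathbb{Z}_2)^3$, and use the
same name for a colored polytope and its dual sphere.

\begin{example}\label{Ex:simplex}
By $(\star)$, the four vertices of a tetrahedron must have colors $\alpha$,
$\beta$, $\gamma$, $\alpha+\beta+\gamma$.
This colored sphere is denoted by $\Delta^3$, and its small cover is
$\mathbb{R}P^3$.
The octahedron $B_4$ in which opposite vertices have equal colors is the
$3$-colored cube $(I^3, \lambda_0)$, and its small cover is $T^3$.
\end{example}

\begin{example}\label{Ex:prism}
Color $B_3$ so that the three colors of the equator are linearly dependent.
They are distinct and nonzero, so they are the nonzero vectors
$\beta, \gamma, \beta+\gamma$ of a plane $H$.
The colors of the poles lie outside $H$, so they are $\alpha$ and $\alpha+h$
with $h \in H$.
After renaming the colors of the equator we have $h=0$ or $h=\beta$.
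These two colored spheres are denoted by $(P^3(3), \lambda_1)$ and
$(P^3(3), \lambda_2)$ respectively.
Both small covers are homeomorphic to $S^1 \times \mathbb{R}P^2$
\cite[Section 4]{LY}.
The actions differ, since $\lambda_1$ takes four values and $\lambda_2$ takes
five.
\end{example}

The four colored spheres in these examples, for any choice of the basis, are
called {\it basic}.

\section{Operations on small covers}

The next two definitions are the dual forms of
\cite[Definitions 3.1 and 3.2]{N2}.

\begin{definition}[the connected sum $\sharp$]
Choose triangles of colored spheres $K_1$ and $K_2$ that carry the same three
colors.
Remove their interiors and glue the two boundaries, matching the colors.
The result is a colored sphere $K_1 \sharp K_2$.
On small covers this is the equivariant connected sum at fixed points.
\end{definition}

\begin{definition}[the surgery $\natural$]
Let $ab$ be an edge of a colored sphere $K'$ whose two triangles $abv'$ and
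$abv''$ satisfy $\lambda(v')=\lambda(v'')$.
Remove the edge and the two triangles, and close the hole by identifying the
path $av'b$ with the path $av''b$ (Figure \ref{Fig:surgery}).
This is allowed only when the result $\natural K'$ is again a simplicial
sphere, that is, when $v'$ and $v''$ have no common neighbor other than $a$
and $b$.
On the polytope, an edge is deleted and the two equally colored facets at its
ends are merged.
On the small cover, this is an equivariant surgery along the circle over that
edge.
\end{definition}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.8]
\foreach \s/\x in {L/0,R/6.6}{
  \coordinate (a\s) at (\x,1.5);
  \coordinate (b\s) at (\x,-1.5);
  \coordinate (p\s) at ({\x-1.9},.8);
  \coordinate (q\s) at ({\x-1.9},-.8);
  \coordinate (r\s) at ({\x+1.9},-.8);
  \coordinate (t\s) at ({\x+1.9},.8);
  \draw (a\s)--(p\s)--(q\s)--(b\s)--(r\s)--(t\s)--cycle;
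  \node[above] at (a\s) {$a$};
  \node[below] at (b\s) {$b$};
}
\coordinate (u) at (-.8,0);
\coordinate (w) at (.8,0);
\coordinate (v) at (6.6,0);
\draw (aL)--(bL) (pL)--(u)--(qL) (rL)--(w)--(tL);
\draw[very thick] (aL)--(u)--(bL) (aL)--(w)--(bL);
\draw (pR)--(v)--(qR) (rR)--(v)--(tR);
\draw[very thick] (aR)--(v)--(bR);
\node at (-1.4,.03) {$v'$};
\node at (1.45,.03) {$v''$};
\node at (7.4,0) {$v$};
\draw[->] (2.6,0)--node[above]{$\natural$}(4,0);
\node at (-1.7,-1.6) {$K'$};
\node at (8.3,-1.6) {$K$};
\end{tikzpicture}
\end{center}
\caption{The surgery along the edge $ab$.
From right to left, the splitting of $v$ along the path $avb$.}
\label{Fig:surgery}
\end{figure}

Both operations are undone along paths of one kind.

\begin{definition}
A path $avb$ of two edges in a colored sphere is {\it admissible} if
$\lambda(a), \lambda(v), \lambda(b)$ form a basis and $avb$ is not a triangle.
\end{definition}

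\begin{lemma}\label{L:undo}
Let $avb$ be an admissible path in a colored sphere $K$.\\
(1) If $a$ and $b$ are adjacent, then $K=K_1 \sharp K_2$, where the graph of
each $K_i$ is a proper induced subgraph of the graph of $K$ and contains $a$.\\
(2) If $a$ and $b$ are not adjacent, then $K=\natural K'$, where $K'$ has two
vertices $v', v''$ in place of $v$.
Both are adjacent to $a$, and the only change in the edges among the other
vertices is that $ab$ is added.
\end{lemma}

\begin{proof}
(1) The cycle $avb$ divides $K$ into two discs.
Each has an interior vertex, since $avb$ is not a triangle.
Cap each disc with a triangle $avb$.
This triangle satisfies $(\star)$, so we obtain the required colored spheres
$K_1$ and $K_2$.

(2) The vertices $a$ and $b$ divide the link of $v$ into two arcs $A'$ and
$A''$, each with at least two edges.
Replace the star of $v$ by the disc formed by the cones $v' * A'$ and
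$v'' * A''$ and the triangles $abv'$ and $abv''$.
This disc has the same boundary as the star, and $ab$ is not an edge of $K$,
so the result $K'$ is a simplicial sphere.
Give $v'$ and $v''$ the color $\lambda(v)$.
Every new triangle has the colors of an old triangle or of the path $avb$,
so $(\star)$ holds.
The only common neighbors of $v'$ and $v''$ are $a$ and $b$, and the surgery
along $ab$ gives back $K$.
\end{proof}

In case (2) we say that $K'$ is obtained by {\it splitting $v$ along $avb$}.
The key observation is that admissible paths exist with a prescribed first
edge.

\begin{lemma}\label{L:path}
If $av$ is an edge of a colored sphere and $\deg v \ge 5$, then there is an
admissible path $avb$.
\end{lemma}

\begin{proof}
List the link of $v$ in cyclic order as $a, u_1, u_2, u_3, u_4, \dots$.
Neither $avu_2$ nor $avu_3$ is a triangle.
The colors of the triangle $vu_2u_3$ form a basis, so $\lambda(u_2)$ or
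$\lambda(u_3)$ lies outside the plane spanned by $\lambda(a)$ and $\lambda(v)$.
Take that vertex as $b$.
\end{proof}

\section{Constructions of small covers}

Call a colored sphere {\it constructible} if it is obtained from basic spheres
by finitely many connected sums and allowed surgeries.
Every coloring of $B_3$ is constructible.
Indeed, if the colors of the equator are independent we have
$\Delta^3 \sharp \Delta^3$, and otherwise we have a basic sphere by
Example \ref{Ex:prism}.

We first describe the spheres in which Lemma \ref{L:path} applies to no edge
leaving a given vertex.
Colors play no part in this.

\begin{lemma}\label{L:prism}
Let $a$ be a vertex of a simplicial $2$-sphere $K$ whose neighbors all have
degree at most four.
Then $K$ is the boundary of a tetrahedron, or $B_3$, or a bipyramid $B_n$ with
$n \ge 4$ and with $a$ as a pole.
\end{lemma}

\begin{proof}
Let $v_1, \dots, v_n$ be the link of $a$, with indices modulo $n$.
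Suppose that every $v_i$ has degree four, with link $a, v_{i-1}, b_i, v_{i+1}$.
Both $b_i$ and $b_{i+1}$ are the third vertex of the triangle on $v_iv_{i+1}$
that does not contain $a$.
Hence all the $b_i$ are one vertex $b$, and $K$ is the bipyramid with poles
$a$ and $b$.

Otherwise we may assume $\deg v_2=3$, so that $v_1v_2v_3$ is a triangle.
If $n=3$, then $K$ is the boundary of a tetrahedron.
If $n \ge 4$, the link of $v_3$ contains the path $v_4, a, v_2, v_1$, which
must close up because $\deg v_3 \le 4$.
So $v_1v_3v_4$ is a triangle.
Now the link of $v_1$ contains the path $a, v_2, v_3, v_4$, which closes up for
the same reason.
Thus $K$ is $B_3$, with poles $v_2$ and $v_4$.
\end{proof}

\begin{theorem}\label{Comb}
Every colored sphere is constructible.
\end{theorem}

\begin{proof}
Define the {\it weight} of a vertex $a$ of a colored sphere $K$ by
$$w(K,a) = \deg a + 3 \cdot
\big| \{ x \neq a : x \text{ is a vertex not adjacent to } a \} \big|.$$
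Suppose that the theorem fails.
Among all pairs $(K,a)$ with $K$ not constructible, choose one of least weight.

(1) {\it No admissible path starts at $a$.}
Suppose that $avb$ is admissible, and apply Lemma \ref{L:undo}.
If $a$ and $b$ are adjacent, then $K=K_1 \sharp K_2$ with
$w(K_i,a)<w(K,a)$ for $i=1,2$.
If they are not, then $K=\natural K'$.
In $K'$ the neighbor $v$ of $a$ is replaced by two neighbors, and $b$ becomes a
neighbor of $a$, so
$$w(K',a)=w(K,a)+1-2<w(K,a).$$
In both cases minimality makes $K$ constructible, a contradiction.

(2) {\it $K$ is a bipyramid $B_n$ with $n \ge 4$, the vertex $a$ is a pole, and
the two poles have the same color.}
By (1) and Lemma \ref{L:path}, all neighbors of $a$ have degree at most four.
Since $\Delta^3$ and all colorings of $B_3$ are constructible,
Lemma \ref{L:prism} shows that $K=B_n$ with $n \ge 4$ and with $a$ as a pole.
Let $b$ be the other pole and $v_1, \dots, v_n$ the equator.
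The path $av_ib$ is not a triangle, and by (1) it is not admissible, so its
colors are dependent.
Therefore
$$\lambda(b) \in \langle \lambda(a), \lambda(v_1) \rangle \cap
\langle \lambda(a), \lambda(v_2) \rangle = \{ 0, \lambda(a) \},$$
and $\lambda(b)=\lambda(a)$.

(3) {\it The case $n=4$.}
All vertices of the octahedron have the same weight, so (2) applies to each of
them.
Hence opposite vertices have equal colors, and $K$ is the basic sphere
$(I^3, \lambda_0)$, a contradiction.

(4) {\it The case $n \ge 5$.}
Lemma \ref{L:path}, applied to the edge $v_1a$, gives an admissible path
$v_1av_j$ with $3 \le j \le n-1$.
Its ends are not adjacent, so splitting $a$ along it gives $K=\natural K'$.
In $K'$ the path $v_1bv_j$ is admissible, because $\lambda(b)=\lambda(a)$ and
the two triangles on the new edge $v_1v_j$ have third vertices $a'$ and $a''$.
Cutting along the cycle $v_1bv_j$ gives $K'=K_1 \sharp K_2$, where $K_1$ and
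$K_2$ are bipyramids with $b$ as a pole and with equators
$$v_1, v_2, \dots, v_j \quad \text{and} \quad v_j, \dots, v_n, v_1.$$
Both equators have fewer than $n$ vertices, so $w(K_i,b)<n+3=w(K,a)$.
Hence $K_1$ and $K_2$ are constructible, and so is
$K=\natural (K_1 \sharp K_2)$.
This contradiction completes the proof.
\end{proof}

By the correspondence in section 2, Theorem \ref{Comb} is Theorem \ref{Main}.

\begin{proof}[Proof of Corollary \ref{MainCor}]
A surgery does not change the set of colors, and a connected sum takes the
union of two such sets.
So every basic sphere in a construction of $K$ uses only colors of $K$.
The only basic sphere with three colors is $(I^3, \lambda_0)$, which proves (1).
By \cite[Theorem 1.7]{NN}, a $3$-dimensional small cover is orientable exactly
when its colors lie in $\{ \alpha, \beta, \gamma, \alpha+\beta+\gamma \}$ for
some basis.
Any three of these four vectors are independent, so neither sphere of
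Example \ref{Ex:prism} can occur.
This proves (2).
\end{proof}

\begin{remark}
It is also stated in \cite{N2} that no generator can be omitted, even if
$\natural^{-1}$ is permitted.
Here is a verification.
The set of colors of $(I^3, \lambda_0)$, of $\Delta^3$ or of
$(P^3(3), \lambda_1)$ contains that of no other type of basic sphere, except
possibly the cube, and cubes alone produce only spheres with three colors.
So these three generators are needed.

For the fourth, let $Z(K)$ be the set of unordered bases that occur on an odd
number of triangles of $K$.
It is unchanged by $\natural^{\pm 1}$, and $Z(K_1 \sharp K_2)$ is the symmetric
difference of $Z(K_1)$ and $Z(K_2)$.
It is empty for $(I^3, \lambda_0)$ and $(P^3(3), \lambda_1)$.
For $\Delta^3$ it consists of four bases, any one of which determines the
others.
Hence $|Z(K)|$ is divisible by four whenever $K$ is built from these three
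generators.
For $(P^3(3), \lambda_2)$ it equals six.
\end{remark}

\end{document}
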